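\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\scprod}[2]{\left\langle{#1},{#2}\right\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Homeo}{Homeo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthmA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
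\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Rotation factors and arbitrary wandering sets]{Irrational rotation factors for torus homeomorphisms with arbitrary wandering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which non-eventually annular homeomorphisms of the $2$-torus have an irrational circle rotation as a topological factor, with no assumption on the wandering set. Bounded rotational deviations in a direction yield a semi-conjugacy in that direction, apart from one class of exceptions. These are the totally irrational pseudo-rotations with bounded deviations in all directions whose close returns drift away from the rigid translation. We prove that the drift is always confined to a line, that a semi-conjugacy still exists in the direction normal to this line, and that every line occurs. This extends theorems of J\"ager, J\"ager--Tal, Kocsard and Corr\^ea--Kocsard.
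\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A homeomorphism $f$ of $\T^2=\R^2/\Z^2$ has an \emph{irrational circle factor} if there are a continuous map $h\colon\T^2\to\T=\R/\Z$ and an irrational number $\rho$ such that $h\circ f=h+\rho$. The purpose of this paper is to decide when this happens for every $f$ that is not eventually annular (see \S\ref{sec:torus}), whatever its wandering set may be.

There is a well-known necessary condition. Let $\tilde f$ be a lift of $f$ and $v\in\R^2$. One says that $f$ has \emph{uniformly bounded $v$-deviations} if there are $\rho_v\in\R$ and $C>0$ with
\begin{equation}
\label{eq:dev}
\abs{\langle\tilde f^n(z)-z,v\rangle-n\rho_v}\leq C,\quad\forall z\in\R^2,\ \forall n\in\Z.
\end{equation}
Let $\sB(f)$ be the set of these vectors $v$. Let $\sC(f)$ be the set of vectors $v$ for which there are $\rho_v\in\R$ and a continuous $H\colon\R^2\to\R$ such that
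\begin{equation}
\label{eq:H}
H\circ\tilde f=H+\rho_v,\qquad H(z+p)=H(z)+\scprod{p}{v},\quad\forall z\in\R^2,\ \forall p\in\Z^2.
\end{equation}
Both sets are linear subspaces that do not depend on the lift, and $\sC(f)\subset\sB(f)$. Irrational circle factors correspond to the solutions of \eqref{eq:H} with $v\in\Z^2$ and $\rho_v\notin\Q$. So the problem is to understand the difference between the two subspaces.

When $\sB(f)=\R^2$, there is $\bar\rho\in\R^2$ such that $\tilde f^n(z)-z-n\bar\rho$ is bounded uniformly in $z$ and $n$. Thus $f$ is a pseudo-rotation with uniformly bounded rotational deviations, or a \emph{bounded pseudo-rotation} for short. It is \emph{totally irrational} if $1$ and the coordinates of $\bar\rho$ are linearly independent over $\Q$.

For minimal $f$, the Gottschalk--Hedlund theorem \cite{GH} gives $\sC(f)=\sB(f)$. J\"ager \cite[Theorem C]{J} proved the same for area-preserving totally irrational bounded pseudo-rotations. For non-eventually annular maps, bounded deviations in a rational direction give an irrational circle factor if $f$ preserves area, by J\"ager and Tal \cite[Theorem 1.1]{JT}. Kocsard \cite[Theorem A]{K} obtained this conclusion for orientation preserving maps with \emph{small wandering domains}. This means that the components of the wandering set have bounded lifts and that, for each $\delta>0$, only finitely many of them have diameter at least $\delta$.

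The assumption on the wandering set has been removed in two situations where orbits separate at linear speed along $v^\perp$. Passeggi and Sambarino \cite{PS} did so for non-degenerate rotation segments of rational slope, in their work on the Franks--Misiurewicz conjecture. Recently, Corr\^ea and Kocsard \cite[Theorem A]{CK} did so in the homotopy classes of Dehn twists.

In general, however, $\sC(f)\neq\sB(f)$. There are annular counterexamples \cite[\S4]{JT}. There are also totally irrational bounded pseudo-rotations that are not extensions of the corresponding translation \cite[Proposition 2.1]{J2}, and even some with no irrational circle factor at all \cite[\S3]{K}.

We show that all the counterexamples that are not eventually annular share one structure. If $f$ is a bounded pseudo-rotation, a \emph{drift vector} at $x\in\T^2$ is a limit of the form
\[
\lim_{k\to\infty}\big(\tilde f^{n_k}(z_k)-z_k-n_k\bar\rho\big),\qquad n_k\in\Z,\ z_k\in\R^2,
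\]
where the projections to $\T^2$ of both $z_k$ and $\tilde f^{n_k}(z_k)$ converge to $x$. This is a local version of the topological essential values of a cocycle (cf.\ \cite{At}). Our main result is the following.

\begin{mainthmA}
Let $f\in\Homeo(\T^2)$ be non-eventually annular. Then either $\sC(f)=\sB(f)$, or all of the following hold:
\begin{enumerate}[(i)]
\item $f$ is a totally irrational bounded pseudo-rotation;
\item the drift vectors of $f$ span a line $D$, and $\sC(f)=D^\perp$;
\item for $v\in D^\perp$, equation \eqref{eq:H} has a continuous solution that is locally constant on a dense open set;
\item the wandering set of $f$ is dense in $\T^2$, and it has a connected component $W$ with $\inf_{n\in\Z}\diam f^n(W)>0$.
\end{enumerate}
\end{mainthmA}

In particular, for every non-eventually annular homeomorphism,
\[
\sB(f)\neq\{0\}\iff\sC(f)\neq\{0\}.
\]
That is, the equivalence in \cite[Theorem A]{K} holds with no hypothesis on the wandering set once directions of irrational slope are allowed on both sides. For circle factors we get an exact criterion.

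\begin{corollary}
\label{cor:circle}
A non-eventually annular $f\in\Homeo(\T^2)$ has an irrational circle factor if and only if it has uniformly bounded $v$-deviations for some $v\in\Z^2\setminus\{0\}$ and it is not a bounded pseudo-rotation with a nonzero drift vector of irrational slope.
\end{corollary}

The next statement involves neither annularity nor wandering sets. It contains \cite[Theorem A]{CK}, and it also covers pseudo-rotations whose deviations along $v^\perp$ are unbounded but grow arbitrarily slowly.

\begin{corollary}
\label{cor:dichotomy}
Let $f\in\Homeo(\T^2)$ preserve orientation and satisfy \eqref{eq:dev} with $v\in\Z^2$ and $\rho_v\notin\Q$. If $f$ is not a bounded pseudo-rotation, then the circle rotation of angle $\rho_v$ is a factor of $f$.
\end{corollary}

\begin{corollary}
\label{cor:torus}
A totally irrational bounded pseudo-rotation $f$ is an extension of the translation by $\bar\rho$ if and only if it has a non-wandering point with no nonzero drift vector. This is the case if the non-wandering set has nonempty interior. It is also the case if $\inf_n\diam f^n(W)=0$ for each component $W$ of the wandering set, and in particular if $f$ has small wandering domains.
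\end{corollary}

Theorem A is sharp in two respects. The second alternative occurs for every totally irrational $\bar\rho$ and every line $D$ (Proposition~\ref{pro:examples}). Also, there are annular bounded pseudo-rotations with no drift and $\sC(f)=\{0\}$ (see \S\ref{sec:annular}), so the only hypothesis of the theorem cannot be dropped. We do not give a criterion for eventually annular maps.

\subsection{Strategy of the proofs}

In \S\ref{sec:drift} we show that, for a totally irrational bounded pseudo-rotation, $\sC(f)$ is the orthogonal complement of the set of drift vectors. We also construct the examples there. In \S\ref{sec:corollaries} we deduce the corollaries from Theorem A.

The proof of Theorem A starts in \S\ref{sec:heights} with a planar version of J\"ager's ordered family of circloids \cite{J,JT}. Given $v\in\sB(f)$, this family assigns an interval of heights to each point of the plane. If all the intervals are trivial, then $v\in\sC(f)$. Otherwise some circloids touch. The idea that this obstructs stretching along $v^\perp$ is due to Passeggi and Sambarino \cite{PS}, and it is also the basis of \cite{CK}. Those papers count copies of the intersection inside long continua. We use instead an invariant left--right relation between points with short intervals and points with long ones. It agrees with the horizontal coordinate up to a uniform error, and this bounds the deviations in every direction (Theorem~\ref{thm:bounded}). In \S\ref{sec:proof} we prove that the relation is induced by a continuous function, which solves \eqref{eq:H} in a second direction.

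\section{Preliminaries and notations}
\label{sec:prelim}

\subsection{Torus homeomorphisms}
\label{sec:torus}

We write $\pi\colon\R^2\to\T^2$ for the projection and $T_p$ for the translation by $p$. Given $f\in\Homeo(\T^2)$, we denote by $A_f$ the integer matrix such that $\tilde f-A_f$ is $\Z^2$-periodic. The non-wandering set is $\Omega(f)$, and its complement $\W(f)$ is the wandering set.

The map $f$ is \emph{annular} if some lift satisfies \eqref{eq:dev} with $v\in\Z^2\setminus\{0\}$ and $\rho_v=0$. It is \emph{eventually annular} if $f^q$ is annular for some $q\geq1$.

\begin{lemma}
\label{lem:basic}
Let $f\in\Homeo(\T^2)$.
\begin{enumerate}[(a)]
\item If $v\in\sB(f)$, then $A_f^Tv=v$. So $A_f=\id$ if $\sB(f)$ contains a vector of irrational slope.
\item Suppose that $f$ is not eventually annular and $v\in\sB(f)\setminus\{0\}$. Then $\{\scprod{p}{v}+n\rho_v: p\in\Z^2,\ n\in\Z\}$ is dense in $\R$.
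\item A non-eventually annular $f$ has an irrational circle factor if and only if $\sC(f)\cap\Z^2\neq\{0\}$.
\item A bounded pseudo-rotation is non-eventually annular if and only if it is totally irrational.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:dev} with $n=1$, the linear form $\scprod{A_fz-z}{v}$ is bounded, hence zero.

(b) This is clear if $v$ has irrational slope. Otherwise we may assume $v\in\Z^2$, and we must show that $\rho_v\notin\Q$. If $\rho_v\in\Q$, choose $q\geq1$ and $p\in\Z^2$ with $q\rho_v+\scprod{p}{v}=0$. By (a), the lift $T_p\circ\tilde f^q$ shows that $f^q$ is annular.

(c) A solution of \eqref{eq:H} with $v\in\Z^2\setminus\{0\}$ descends to a map $\T^2\to\T$, and $\rho_v\notin\Q$ by (b). Conversely, a lift $H$ of a factor map satisfies \eqref{eq:H} for some $v\in\Z^2$, and $v\neq0$ because $H$ is unbounded.

(d) We have $\rho_v=\scprod{\bar\rho}{v}$, so one implication follows from (b). If $f^q$ is annular, then $\scprod{q\bar\rho+p}{v}=0$ for some integer vectors $p$ and $v\neq0$, which gives the other.
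\end{proof}

\subsection{Totally irrational bounded pseudo-rotations}
\label{sec:Gamma}

Let $f$ be such a map. The group $\Gamma:=\Z^2+\Z\bar\rho$ is dense in $\R^2$. It acts on the plane by $(p+n\bar\rho)\cdot z:=\tilde f^n(z)+p$, and there is $K>0$ such that
\begin{equation}
\label{eq:K}
\norm{\gamma\cdot z-z-\gamma}\leq K,\quad\forall\gamma\in\Gamma,\ \forall z\in\R^2.
\end{equation}
The drift vectors at $\pi(z)$ are the vectors $-\lim\gamma_k$, where $\gamma_k\in\Gamma$ and there are $z_k\to z$ with $\gamma_k\cdot z_k\to z$. For a bounded open set $V\subset\R^2$, let
\[
\Ret(V):=\{\gamma\in\Gamma:(\gamma\cdot V)\cap V\neq\emptyset\}.
\]
This set is symmetric, and it is bounded by \eqref{eq:K}.

\begin{lemma}
\label{lem:returns}
Every line $D$ through the origin meets $\Gamma$ in a discrete set. If $\pi(V)$ meets $\Omega(f)$, then $\Ret(V)$ spans $\R^2$.
\end{lemma}

\begin{proof}
If $\Gamma\cap D$ were not discrete, its rank would be at least $2$. The image of $\Gamma\cong\Z^3$ in $\R^2/D$ would then be cyclic, which contradicts density. Since $f$ has no periodic points, a neighborhood of a non-wandering point has infinitely many return times. So $\Ret(V)$ is infinite and bounded, and cannot lie in a line through the origin.
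\end{proof}

\subsection{Crossing paths}
\label{sec:paths}

Given a unit vector $v$, we complete it to a positive orthonormal basis $(e,v)$ and use the coordinates $X:=\scprod{\cdot}{e}$ and $Y:=\scprod{\cdot}{v}$. Words such as horizontal, left or lower refer to these coordinates.

A \emph{crossing path} is a continuous map $L\colon\R\to\R^2$ with $Y(L(\tau))\to\pm\infty$ as $\tau\to\pm\infty$. It is a \emph{crossing line} if it is injective. We use the same letter for a path and its image. A point $z\notin L$ is \emph{on the right} of $L$ if the horizontal half-line going left from $z$ has odd intersection number with $L$. Otherwise it is \emph{on the left}. We use the following standard facts.

\begin{enumerate}[(S1)]
\item Two points are on the same side of $L$ if and only if a path joining them has even intersection number with $L$. In particular, the side is locally constant on $\R^2\setminus L$. In any horizontal strip, points with very negative $X$ are on the left and points with very positive $X$ are on the right.
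\item Consequently, a homeomorphism at bounded distance from a shear $(X,Y)\mapsto(X+kY,Y)$ takes crossing paths to crossing paths and preserves their sides.
\item By the Jordan curve theorem, each side of a crossing line $\ell$ is connected and has boundary $\ell$. So, if a crossing path $L$ misses the right side of $\ell$, then every point of $\R^2\setminus L$ that lies on $\ell$ or on its right is on the right of $L$. The same holds for the left.
\end{enumerate}

\section{Drift as an obstruction to irrational circle factors}
\label{sec:drift}

\subsection{Drift vectors and semi-conjugacies}

\begin{proposition}
\label{pro:drift}
Let $f$ be a totally irrational bounded pseudo-rotation and $v$ a unit vector. The following are equivalent:
\begin{enumerate}[(a)]
\item $v\in\sC(f)$;
\item all drift vectors of $f$ are orthogonal to $v$;
\item there is a point of $\Omega(f)$ at which all drift vectors are orthogonal to $v$.
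\end{enumerate}
\end{proposition}

\begin{proof}
If $H$ solves \eqref{eq:H}, $z_k\to z$ and $\gamma_k\cdot z_k\to z$, then $\scprod{\gamma_k}{v}=H(\gamma_k\cdot z_k)-H(z_k)\to0$. So (a) implies (b), and clearly (b) implies (c).

Suppose that (c) holds at $\pi(z)$. As in \cite{J,JP}, we build $H$ from an ordered family of separating sets. Put $\eps_k:=2^{-k}$. Since return sets are bounded, there are nested open discs $V_1\supset V_2\supset\cdots$ centered at $z$ with $\abs{Y}\leq\eps_k$ on $\Ret(V_k)$. The sets
\[
N_k:=\bigcup\{\gamma\cdot V_k:\gamma\in\Gamma,\ \abs{Y(\gamma)}\leq2\eps_k\}
\]
decrease with $k$, and $N_k\cap\gamma\cdot N_k=\emptyset$ when $\abs{Y(\gamma)}>5\eps_k$.

Call a path $\alpha\colon\R\to\R^2$ a \emph{barrier} if $Y\circ\alpha$ is bounded and $X(\alpha(\tau))\to\pm\infty$ as $\tau\to\pm\infty$. Its complement has a component $E(\alpha)$ containing a lower half-plane and a different one containing an upper half-plane. If $\alpha$ and $\alpha'$ are disjoint barriers, then
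\begin{equation}
\label{eq:barriers}
E(\alpha)\cup\alpha\subset E(\alpha')\quad\text{or}\quad E(\alpha')\cup\alpha'\subset E(\alpha).
\end{equation}
Indeed, suppose that the lowest point of $\alpha\cup\alpha'$ on some vertical line belongs to $\alpha$. Then $\alpha\subset E(\alpha')$, so the highest point belongs to $\alpha'$. Hence $\alpha'$ misses $E(\alpha)$, and the first inclusion follows.

By Lemma~\ref{lem:returns}, $\Ret(V_k)$ contains a basis of $\R^2$. Consider the lattice generated by this basis. The vertices of the cells that meet the horizontal axis satisfy $\abs{Y}\leq2\eps_k$. Walking along the edges of these cells, we find $(\gamma_j)_{j\in\Z}$ with $\gamma_0=0$, $\gamma_{j+1}-\gamma_j\in\Ret(V_k)$, $\abs{Y(\gamma_j)}\leq2\eps_k$, and $X(\gamma_j)\to\pm\infty$ as $j\to\pm\infty$. Consecutive discs $\gamma_j\cdot V_k$ overlap. So, by \eqref{eq:K}, $N_k$ contains a barrier $\alpha_k$ through $z$. Put $E_k:=E(\alpha_k)$. We claim that
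\begin{equation}
\label{eq:nested}
\overline{E_i}\subset\gamma\cdot E_j\quad\text{whenever } i,j\geq k\text{ and }Y(\gamma)>5\eps_k.
\end{equation}
The barrier $\gamma\cdot\alpha_j$ is disjoint from $\alpha_j$ and from $\alpha_i$. We cannot have $\gamma\cdot E_j\subset E_j$, since by iteration $Y$ would be unbounded above on $E_j$. So \eqref{eq:barriers} gives $z\in\alpha_j\subset\gamma\cdot E_j$. As $z\notin E_i$, applying \eqref{eq:barriers} to $\alpha_i$ and $\gamma\cdot\alpha_j$ proves \eqref{eq:nested}.

Define $H_k(w):=\inf\{Y(\gamma):w\in\gamma\cdot E_k\}$. This function is finite and upper semicontinuous, and $H_k(\gamma\cdot w)=H_k(w)+Y(\gamma)$. By \eqref{eq:nested} and the density of $\Gamma$, we have $\abs{H_i-H_j}\leq5\eps_k$ for $i,j\geq k$. Moreover, $\{H_k<r\}\subset\gamma\cdot E_k$ whenever $Y(\gamma)>r+5\eps_k$. Using \eqref{eq:nested} once more,
\[
\overline{\{H_k<r\}}\subset\{H_k\leq r+10\eps_k\},\quad\forall r\in\R.
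\]
Hence the $H_k$ converge uniformly to a function that is both upper and lower semicontinuous. It solves \eqref{eq:H}.
\end{proof}

\subsection{Prescribing the drift line}

The next construction applies the surgery of \cite[\S3]{K} to a Denjoy action of $\Gamma$.

\begin{proposition}
\label{pro:examples}
Let $\bar\rho\in\R^2$ be totally irrational and $D$ any line through the origin. There is a bounded pseudo-rotation $f$ with rotation vector $\bar\rho$ whose drift vectors span $D$, and $\sC(f)=D^\perp$.
\end{proposition}

\begin{proof}
Write $D=\R u$ and $\Gamma=\Z^2+\Z\bar\rho$. Choose linear forms $\sigma,\psi$ with $\sigma(u)=1$ and $\ker\psi=D$. Blow up the points of the countable group $\Theta:=\psi(\Gamma)\subset\R$ to intervals of summable lengths, and let $c\colon\R\to\R$ be the collapsing map. For $\theta\in\Theta$, let $S_\theta$ be the increasing homeomorphism of $\R$ that sends each $c^{-1}(t)$ affinely onto $c^{-1}(t+\theta)$. Then $\Gamma$ acts on $P:=\R\times\R$ by
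\[
\gamma*(a,b):=\big(a+\sigma(\gamma),S_{\psi(\gamma)}(b)\big).
\]
Define $h\colon P\to\R^2$ by $(\sigma,\psi)(h(a,b))=(a,c(b))$. This map is continuous and proper, and $h(\gamma*z)=h(z)+\gamma$. So $\Z^2$ acts freely, properly discontinuously and cocompactly on $P$, and the quotient is a torus. We may therefore identify $P$ with $\R^2$ so that $\Z^2$ acts by the usual translations. Then $h-\id$ is $\Z^2$-periodic. We keep the notation $(a,b)$ for the original coordinates of $P$.

Let $f_0$ be the torus homeomorphism induced by $\bar\rho\in\Gamma$, and put $V:=(-\eta,\eta)\times\inter c^{-1}(0)$. Since $\Gamma\cap D$ is discrete, the sets $\gamma*V$ are pairwise disjoint if $\eta>0$ is small. Fix $z=(0,b)\in V$. Let $\phi$ be a torus homeomorphism with compact support in $\pi(V)$ that sends $\pi(z)$ to $\pi(\eta/2,b)$. Let $f:=f_0\circ\phi$, with its natural lift $\tilde f$. Each $f$-orbit visits $\pi(V)$ at most once, so
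\[
h(\tilde f^n(w))-h(w)-n\bar\rho\in[-2\eta,2\eta]\,u,\quad\forall w\in\R^2,\ \forall n\in\Z.
\]
Thus $f$ is a bounded pseudo-rotation, and $\psi\circ h$ shows that $D^\perp\subset\sC(f)$.

For $m,n\geq1$ we have $h(\tilde f^{-m}(z))=-m\bar\rho$ and $h(\tilde f^n(z))=n\bar\rho+\eta u/2$. Take a point $q$ with $h^{-1}(h(q))=\{q\}$. Choose $m_k,n_k\geq1$ so that both expressions converge to $h(q)$ modulo $\Z^2$. Then $f^{-m_k}(\pi(z))$ and $f^{n_k}(\pi(z))$ converge to $\pi(q)$. Since $h-\id$ is continuous and periodic,
\[
\tilde f^{n_k}(z)-\tilde f^{-m_k}(z)-(m_k+n_k)\bar\rho\to\eta u/2.
\]
So $\eta u/2$ is a drift vector, and Proposition~\ref{pro:drift} finishes the proof.
\end{proof}

\subsection{An annular example}
\label{sec:annular}

Let $g$ be the circle homeomorphism with lift $\tilde g(x)=x+\frac1{10}\sin2\pi x$. Let $J\subset(0,\frac12)$ be a compact interval with pairwise disjoint iterates, and let $\varphi\not\equiv0$ be a continuous function on $\T$ supported in $J$. For irrational $\rho$, the map
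\[
f(x,y):=\big(g(x),y+\rho+\varphi(x)\big)
\]
is an annular bounded pseudo-rotation with $\bar\rho=(0,\rho)$. Its non-wandering set consists of the minimal circles $x=0$ and $x=\frac12$. An orbit segment with both ends near one of these circles stays near it, so all drift vectors vanish.

Suppose that $H$ solves \eqref{eq:H} for $v=(v_1,v_2)$. Then $\beta:=H-\scprod{\cdot}{v}$ is a continuous function on $\T^2$ with $\beta-\beta\circ f=v_1(\tilde g(x)-x)+v_2\varphi(x)$. It is constant on each of the two circles. Summing along full orbits, we see that
\[
\pm\tfrac12v_1+v_2\sum_{n\in\Z}\varphi(g^n(x))
\]
does not depend on $x\notin\{0,\frac12\}$, where the sign is $+$ on $(0,\frac12)$ and $-$ on $(\frac12,1)$. The series is not constant on $J$, so $v_2=0$, and then $v_1=0$. Hence $\sC(f)=\{0\}$.

\section{Proofs of Corollaries \ref{cor:circle}, \ref{cor:dichotomy} and \ref{cor:torus}}
\label{sec:corollaries}

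Here we take Theorem A for granted.

\begin{proof}[Proof of Corollary~\ref{cor:circle}]
By Lemma~\ref{lem:basic}(c), we must decide whether $\sC(f)$ contains a nonzero integer vector. If $f$ is not a bounded pseudo-rotation, then $\sC(f)=\sB(f)$ by Theorem A, and we are done. If it is, then it is totally irrational, and $\sC(f)$ is the orthogonal complement of the set of drift vectors by Proposition~\ref{pro:drift}. By Theorem A, these vectors lie in a line. So $\sC(f)\cap\Z^2=\{0\}$ exactly when some nonzero drift vector has irrational slope.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
By Theorem A, it suffices to check that $f$ is not eventually annular. Suppose that $f^q$ is annular with respect to $v'\in\Z^2\setminus\{0\}$. Since $\rho_v\notin\Q$, the vectors $v$ and $v'$ are not parallel. So $\sB(f^q)=\R^2$ and $A_f^q=\id$. The matrix $A_f$ has determinant $1$ and the eigenvalue $1$, so it is unipotent, and hence $A_f=\id$. Then $\tilde f^j-\id$ is bounded for $0\leq j<q$, and $\sB(f)=\R^2$. This contradicts the hypothesis.
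\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
If $\sC(f)=\R^2$, the solutions of \eqref{eq:H} for $v=(1,0)$ and $v=(0,1)$ are the coordinates of a lift of a semi-conjugacy to the translation. Conversely, the matrix $M$ induced in homology by such a semi-conjugacy satisfies $M\bar\rho\in\bar\rho+\Z^2$. So $M=\id$, and $\sC(f)=\R^2$. The first assertion now follows from Proposition~\ref{pro:drift}, and the two sufficient conditions follow from Theorem A(iv).

Finally, suppose that $f$ has small wandering domains. By \eqref{eq:K}, no nonzero element of $\Gamma$ preserves a nonempty bounded set. So the iterates of a component of $\W(f)$ are pairwise distinct components, and their diameters tend to $0$.
\end{proof}

\section{Height intervals}
\label{sec:heights}

In this section $f$ is orientation preserving and not eventually annular. We fix a unit vector $v\in\sB(f)$, with $\rho_v$ and $C$ as in \eqref{eq:dev}, and use the coordinates $X,Y$ of \S\ref{sec:paths}. By Lemma~\ref{lem:basic}(a), $A_f$ is a shear $(X,Y)\mapsto(X+kY,Y)$.

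Let $G:=\{T_p\circ\tilde f^n:p\in\Z^2,\ n\in\Z\}$ be the group of all lifts of iterates of $f$, and put $\chi(T_p\circ\tilde f^n):=Y(p)+n\rho_v$. By Lemma~\ref{lem:basic}, $\chi\colon G\to\R$ is a homomorphism with dense image. We have
\begin{equation}
\label{eq:chi}
\abs{Y(gz)-Y(z)-\chi(g)}\leq C,\quad\forall g\in G,\ \forall z\in\R^2.
\end{equation}
By (S2), $G$ preserves the sides of crossing paths.

The next lemma is the circloid construction of \cite[Lemma 3.2]{J} and \cite[proof of Theorem 3.3]{JT}, carried out in the plane. The argument for part (e) is also taken from \cite{JT}.

\begin{lemma}
\label{lem:families}
There are open, connected and simply connected sets $U_r^-,U_r^+\subset\R^2$, for $r\in\R$, such that:
\begin{enumerate}[(a)]
\item $\{Y<r-C\}\subset U_r^-$, $\{Y>r+C\}\subset U_r^+$ and $U_r^-\cap U_r^+=\emptyset$;
\item $U_s^-\subset U_t^-$ and $U_t^+\subset U_s^+$ if $s<t$;
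\item $g(U_r^\pm)=U^\pm_{r+\chi(g)}$ for $g\in G$;
\item $U_r^\pm$ is a component of $\R^2\setminus\overline{U_r^\mp}$, and so $\partial U_r^-=\partial U_r^+$;
\item $U_t^-\cap U_s^+\neq\emptyset$ if $s<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_r$ be the union of the sets $g(\{Y<0\})$ with $\chi(g)<r$. By \eqref{eq:chi} and the density of $\chi(G)$, it is open and connected, and $\{Y<r-C\}\subset P_r\subset\{Y<r+C\}$. It increases with $r$, and $g(P_r)=P_{r+\chi(g)}$.

Let $U_r^+$ be the component of $\R^2\setminus\overline{P_r}$ containing $\{Y>r+C\}$. Let $U_r^-$ be the component of $\R^2\setminus\overline{U_r^+}$ containing $P_r$. Each is a complementary component of a closed, connected, unbounded set, and so it is simply connected. Properties (a)--(c) are immediate. Property (d) follows from $U_r^+\subset\R^2\setminus\overline{U_r^-}\subset\R^2\setminus\overline{P_r}$.

If (e) fails, then $U_s^+=U_t^+$ by (b) and (d). Choose $g$ with $0<\chi(g)<t-s$. Then $g(U_s^+)=U_s^+$, so $U_s^+=U^+_{s+n\chi(g)}$ for all $n\in\Z$. This contradicts (a).
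\end{proof}

The \emph{height interval} of $z\in\R^2$ is $I(z):=[H_*(z),H^*(z)]$, where
\[
H_*(z):=\sup\{r:z\in U_r^+\},\qquad H^*(z):=\inf\{r:z\in U_r^-\}.
\]
We have $Y-C\leq H_*\leq H^*\leq Y+C$ and $I(gz)=I(z)+\chi(g)$. The function $H_*$ is lower semicontinuous and $H^*$ is upper semicontinuous. For $s<t$,
\begin{align*}
I(z)\subset(s,t)&\implies z\in U_t^-\cap U_s^+\implies I(z)\subset[s,t],\\
[s,t]\subset\inter I(z)&\implies z\notin U_t^-\cup U_s^+\implies[s,t]\subset I(z).
\end{align*}
By Lemma~\ref{lem:families}(e), every nonempty open interval contains some height interval.

The length $\abs{I(z)}$ is upper semicontinuous and $\Z^2$-periodic, so it attains its maximum $\lambda$. If $\lambda=0$, then $H_*=H^*$ is a continuous solution of \eqref{eq:H}. Therefore
\begin{equation}
\label{eq:lambda}
v\notin\sC(f)\implies\lambda>0.
\end{equation}
\emph{For the rest of this section we assume $\lambda>0$.} Consider the $G$-invariant sets
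\[
F:=\{z:\abs{I(z)}=\lambda\},\qquad O:=\R^2\setminus F,\qquad Z:=\partial F.
\]
The set $F$ is closed. Both $F$ and $O$ are nonempty, and hence so is $Z$.

\begin{lemma}
\label{lem:pinch}
If $z\in Z$ and $r\in\inter I(z)$, then $z\in\overline{U_r^-}\cap\overline{U_r^+}$.
\end{lemma}

\begin{proof}
The point $z$ is in neither of the sets $U_r^\pm$, and they have the same boundary. So, if the claim fails, some open disc $V\ni z$ misses both closures. For $t\leq r$, the disc $V$ misses $U_t^-$. For $t\geq r$, it misses $\overline{U_t^+}$, so it is either contained in $U_t^-$ or disjoint from it. Hence $H^*$ is constant on $V$, and similarly so is $H_*$. Thus $V\subset F$, which contradicts $z\in\partial F$.
\end{proof}

\subsection{The left--right relation}

Let $s<t$. An \emph{$(s,t)$-path through $w$} is a crossing path $L$ with $L(0)=w$ whose halves satisfy
\[
L^-:=L((-\infty,0])\subset U_t^-,\qquad L^+:=L([0,\infty))\subset U_s^+.
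\]
There is one through every $w\in U_t^-\cap U_s^+$, and each half can be taken injective, polygonal and eventually vertical. An $(s,t)$-path is also an $(s',t')$-path if $s'\leq s$ and $t\leq t'$.

We write $w\ll z$ if $I(w)\subset\inter I(z)$. In this case there are $s<t$ with $w\in U_t^-\cap U_s^+$ and $z\notin U_t^-\cup U_s^+$. We call such a pair $(s,t)$ \emph{admissible}. Take an $(s,t)$-path $L$ through $w$. It misses $z$, and we write
\[
w\prec z\ \text{ if $z$ is on the right of $L$},\qquad z\prec w\ \text{ if $z$ is on the left of $L$}.
\]
This does not depend on $L$. Indeed, the lower halves of two such paths can be joined far below $z$ to form a loop in $U_t^-$. This loop does not wind around $z$, because $U_t^-$ is simply connected. The same applies to the upper halves. Nor does it depend on the pair, because if $(s,t)$ and $(s',t')$ are admissible, so is $(\max\{s,s'\},\min\{t,t'\})$.

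Thus, if $w\ll z$ or $z\ll w$, exactly one of $w\prec z$ and $z\prec w$ holds. We use the symbol $\prec$ only for such pairs, and we do not assume that it is transitive. Both $\ll$ and $\prec$ are $G$-invariant.

\begin{lemma}
\label{lem:surgery}
Let $w\ll z$, let $(s,t)$ be admissible, and let $L$ be an $(s,t)$-path through $w$. Let $\ell$ be a crossing line with half-lines $\ell^-=\ell((-\infty,a])\subset U_t^-$ and $\ell^+=\ell([b,\infty))\subset U_s^+$ such that
\[
L^-\cap\ell\subset\ell^-\quad\text{and}\quad L^+\cap\ell\subset\ell^+.
\]
If $w$ is on the left of $\ell$, and $z$ is on $\ell$ or on its right, then $w\prec z$. If $w$ is on the right of $\ell$, and $z$ is on $\ell$ or on its left, then $z\prec w$.
\end{lemma}

\begin{proof}
Starting at $w$, follow $L^-$ until it first meets $\ell$, if it ever does, and then go down along $\ell^-$. Do the same with $L^+$ and $\ell^+$. The result is an $(s,t)$-path through $w$ that misses the side of $\ell$ not containing $w$. Now apply (S3).
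\end{proof}

\begin{lemma}
\label{lem:order}
Let $z\in Z$ and $w,w'\ll z$ satisfy $w\prec z\prec w'$.
\begin{enumerate}[(a)]
\item There is no $y\in\R^2$ with $w,w'\ll y$ and $w'\prec y\prec w$.
\item If $w\ll w'$ or $w'\ll w$, then $w\prec w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s<t$ with $I(w)\cup I(w')\subset(s,t)$ and $[s,t]\subset\inter I(z)$. Let $L$ and $L'$ be any $(s,t)$-paths through $w$ and $w'$. Let $V$ be a closed round disc centered at $z$ that misses both.

By Lemma~\ref{lem:pinch}, the disjoint open connected sets $U_s^-$ and $U_t^+$ both meet $V$. Take simple half-lines $\ell^-\subset U_s^-$ and $\ell^+\subset U_t^+$ that come from $Y=-\infty$ and $Y=+\infty$, respectively, and stop at their first contact with $V$. Joining them by two radii of $V$, we get a crossing line $\ell$ through $z$.

The lower halves of $L$ and $L'$ lie in $U_t^-$, so they miss $\ell^+$. The upper halves lie in $U_s^+$, so they miss $\ell^-$. Hence $w,w'\notin\ell$, and Lemma~\ref{lem:surgery} applies to both paths. Since $z\in\ell$ and $w\prec z\prec w'$, it shows that $w$ is on the left of $\ell$ and $w'$ is on the right.

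(a) If $w,w'\ll y$, we may choose $s,t$ above so that also $[s,t]\subset\inter I(y)$. Whatever the position of $y$ relative to $\ell$, Lemma~\ref{lem:surgery} gives $w\prec y$ or $y\prec w'$.

(b) Suppose $w\ll w'$, with admissible pair $(s_0,t_0)$. Then $[s_0,t_0]\subset(s,t)$, so we may choose $L$ above to be an $(s_0,t_0)$-path. Since $\ell^-\subset U_{t_0}^-$ and $\ell^+\subset U_{s_0}^+$, Lemma~\ref{lem:surgery} gives $w\prec w'$. The case $w'\ll w$ is symmetric.
\end{proof}

\subsection{Height intervals and rotational deviations}

The sets $U_r^\pm$ may have very long horizontal folds. The next lemma shows that a small loss in the index $r$ allows us to cut across them.

\begin{lemma}
\label{lem:width}
For every $\eps>0$ there is $R_\eps>0$ with the following property. For all $s<t$ and $w\in U_t^-\cap U_s^+$, there is an $(s-\eps,t+\eps)$-path through $w$ contained in $\{\abs{X-X(w)}\leq R_\eps\}$.
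\end{lemma}

\begin{proof}
Choose finitely many $r_j$ that are $\eps/4$-dense in $Y([0,1]^2)$. By Lemma~\ref{lem:families}(e), for each $j$ there is an $(r_j-\eps/4,r_j+\eps/4)$-path on which $X$ is bounded. Translating these paths by $\Z^2$, we find $R>0$ such that, for all $a,r\in\R$, some $(r-\eps/2,r+\eps/2)$-path lies in $\{\abs{X-a}\leq R\}$.

In particular, there are $(t,t+\eps)$-paths $L_1$ and $L_2$ on which $X-X(w)$ takes values in $[-2R-1,-1]$ and $[1,2R+1]$, respectively. Take a half-line in $U_t^-$ from $w$ to $Y=-\infty$. It cannot meet $L_1^+\cup L_2^+\subset U_t^+$. Follow it until it first meets some $L_i$, if it ever does, and then go down along $L_i^-\subset U_{t+\eps}^-$. Before the meeting it stays on the right of $L_1$ and on the left of $L_2$. So the resulting lower half lies in $\{\abs{X-X(w)}\leq2R+1\}$. The upper half is obtained in the same way from two $(s-\eps,s)$-paths.
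\end{proof}

Write $w\ll_\eps z$ if $I(w)+[-\eps,\eps]\subset\inter I(z)$. For such a pair, the relation $\prec$ can be computed with a path given by Lemma~\ref{lem:width}. Hence, if $w\ll_\eps z$, then
\begin{equation}
\label{eq:coarse}
X(z)>X(w)+R_\eps\implies w\prec z,\qquad X(z)<X(w)-R_\eps\implies z\prec w.
\end{equation}

\begin{theorem}
\label{thm:bounded}
If $\lambda>0$, then $f$ is a bounded pseudo-rotation.
\end{theorem}

\begin{proof}
Put $\eps:=\lambda/20$ and
\[
d(w,z):=\sup_{g\in G}\abs{X(gw)-X(gz)}\in[0,\infty].
\]
This function satisfies the triangle inequality. We claim that for every $M$ there is $M'$ such that
\begin{equation}
\label{eq:claim}
w\ll_{2\eps}z\ \text{ and }\ \abs{X(w)-X(z)}\leq M\implies d(w,z)\leq M'.
\end{equation}
Choose $u\in\Z^2$ with $A_fu=u$, $\abs{Y(u)}<\eps$ and $X(u)>M+R_\eps$. If $v$ has rational slope, a long horizontal integer vector will do. If $v$ has irrational slope, then $A_f=\id$ and such a vector again exists. The translation $T_u$ commutes with $G$.

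We have $w\pm u\ll_\eps z$, so \eqref{eq:coarse} gives $w-u\prec z\prec w+u$. By invariance, $gw-u\prec gz\prec gw+u$ for all $g\in G$. Applying \eqref{eq:coarse} again, we get $\abs{X(gw)-X(gz)}\leq X(u)+R_\eps$. This proves \eqref{eq:claim}.

For each $j\in\Z$, choose $w_j$ with $I(w_j)\subset(j\eps-\eps,j\eps+\eps)$. Choose also $z_j\in F$ such that the midpoint of $I(z_j)$ is within $\eps$ of $j\eps$. Then $w_j,w_{j+1}\ll_{2\eps}z_j$, so any two of these points are at finite $d$-distance.

Let $q\in Q:=[0,1]^2$, and choose $j$ such that the midpoint of $I(q)$ is within $\eps$ of $j\eps$. Only finitely many $j$ arise in this way. If $\abs{I(q)}\leq10\eps$, then $q\ll_{2\eps}z_j$. Otherwise $w_j\ll_{2\eps}q$. By \eqref{eq:claim}, $d$ is bounded on $Q\times Q$. Together with \eqref{eq:chi}, this gives
\[
K_0:=\sup_{n\in\Z}\diam\tilde f^n(Q)<\infty.
\]
So the powers of the shear $A_f$ are bounded, and $A_f=\id$. The function $\tilde f^n-\id$ is then defined on $\T^2$, and its image has diameter at most $K_0+2$. Its mean with respect to a fixed $f$-invariant probability measure is $n\bar\rho$, where $\bar\rho$ is the mean of $\tilde f-\id$. Hence $\|\tilde f^n(z)-z-n\bar\rho\|\leq K_0+2$ for all $z$ and $n$.
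\end{proof}

\section{Proof of Theorem A}
\label{sec:proof}

Let $f$ be non-eventually annular with $\sC(f)\neq\sB(f)$. We assume that $f$ preserves orientation, and rule out the other case at the end. Fix a unit vector $v\in\sB(f)\setminus\sC(f)$ and keep the notation of \S\ref{sec:heights}.

By \eqref{eq:lambda}, $\lambda>0$. So Theorem~\ref{thm:bounded} and Lemma~\ref{lem:basic}(d) give assertion (i). We identify $G$ with the dense group $\Gamma\subset\R^2$ of \S\ref{sec:Gamma}, so that $\chi(\gamma)=Y(\gamma)$. The other assertions will follow from the next result.

\begin{proposition}
\label{pro:xi}
There are a linear form $\psi=X-\kappa Y$ and a continuous function $\xi\colon\R^2\to\R$, locally constant on $\R^2\setminus Z$, such that
\begin{equation}
\label{eq:xi}
\xi(\gamma\cdot z)=\xi(z)+\psi(\gamma),\quad\forall\gamma\in\Gamma,\ \forall z\in\R^2.
\end{equation}
\end{proposition}

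We prove it in \S\S\ref{sec:construction} and \ref{sec:continuity}.

\subsection{The construction of $\xi$}
\label{sec:construction}

Fix $z_0\in Z$. We first locate each point of $O$ relative to the orbit of $z_0$.

\begin{lemma}
\label{lem:linear}
There are a linear form $\psi=X-\kappa Y$ and a locally constant function $\xi\colon O\to\R$ satisfying \eqref{eq:xi} on $O$, such that whenever $w\ll\gamma\cdot z_0$,
\[
\psi(\gamma)<\xi(w)\implies\gamma\cdot z_0\prec w,\qquad\psi(\gamma)>\xi(w)\implies w\prec\gamma\cdot z_0.
\]
\end{lemma}

\begin{proof}
For $w\in O$, the set $J_w:=\{r\in\R:I(w)\subset r+\inter I(z_0)\}$ is a nonempty open interval. We have $w\ll\gamma\cdot z_0$ if and only if $\gamma$ belongs to $\Gamma_w:=\{\gamma\in\Gamma:Y(\gamma)\in J_w\}$. This set is the disjoint union of
\[
\cL_w:=\{\gamma\in\Gamma_w:\gamma\cdot z_0\prec w\}\quad\text{and}\quad\cR_w:=\{\gamma\in\Gamma_w:w\prec\gamma\cdot z_0\}.
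\]
By \eqref{eq:coarse} and \eqref{eq:K}, for each compact $J\subset J_w$ there is $M$ such that, when $Y(\gamma)\in J$,
\begin{equation}
\label{eq:ends}
X(\gamma)\leq-M\implies\gamma\in\cL_w,\qquad X(\gamma)\geq M\implies\gamma\in\cR_w.
\end{equation}
In particular, both sets are nonempty.

Call $\delta\in\Gamma$ \emph{positive} if there are $w\in O$ and $\gamma\in\cL_w$ with $\gamma+\delta\in\cR_w$. The key fact is that
\begin{equation}
\label{eq:positive}
\delta\text{ and }-\delta\text{ are never both positive.}
\end{equation}
Otherwise, by invariance, there would be $w,w'\in O$ with $z_0\prec w'\prec\delta\cdot z_0$ and $\delta\cdot z_0\prec w\prec z_0$. This contradicts Lemma~\ref{lem:order}(a) with $z=z_0$ and $y=\delta\cdot z_0$.

\emph{Step 1: $\cL_w$ and $\cR_w$ are separated by a Lipschitz graph.} Fix $w_0\in O$, $\gamma_0\in\cL_{w_0}$, and a compact interval $J\subset J_{w_0}$ with $Y(\gamma_0)$ in its interior. Let $M$ be as in \eqref{eq:ends}. Take $c>0$ so small that $J$ contains every number within $c(M+1-X(\gamma_0))$ of $Y(\gamma_0)$. Consider the open cone $\Sigma:=\{\abs{Y}<cX\}$. If $\delta\in\Gamma\cap\Sigma$ and $X(\delta)<1$, the progression $\gamma_0,\gamma_0+\delta,\gamma_0+2\delta,\dots$ reaches $\{X\geq M\}$ before leaving $\{Y\in J\}$. At some step it passes from $\cL_{w_0}$ to $\cR_{w_0}$, so $\delta$ is positive.

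Now let $w\in O$ be arbitrary, $\gamma\in\cR_w$ and $\gamma'\in\cL_w$. Then $\gamma'-\gamma\notin\Sigma$. Otherwise, by density, we could go from $\gamma$ to $\gamma'$ inside $\Gamma_w$ by finitely many steps in $\Sigma\cap\{X<1\}$. One of these steps would lead from $\cR_w$ to $\cL_w$, contradicting \eqref{eq:positive}. It follows that
\[
\varphi_w(r):=\inf\big\{X(\gamma)+c^{-1}\abs{r-Y(\gamma)}:\gamma\in\cR_w\big\},\quad r\in J_w,
\]
is a finite Lipschitz function, with $X\leq\varphi_w(Y)$ on $\cL_w$ and $X\geq\varphi_w(Y)$ on $\cR_w$. So the elements of $\Gamma_w$ strictly to the left of the graph $X=\varphi_w(Y)$ belong to $\cL_w$, and those strictly to the right belong to $\cR_w$.

\emph{Step 2: the graphs are parallel segments.} Suppose that $r,r+h\in J_w$ and $a>\varphi_w(r+h)-\varphi_w(r)$. Choose $\gamma\in\cL_w$ so close to the point with coordinates $(\varphi_w(r),r)$ that $\gamma+ae+hv$ lies in $\{Y\in J_w\}$, strictly to the right of the graph. This shows that every $\delta\in\Gamma$ close enough to $ae+hv$ is positive. In the same way, if $r',r'+h\in J_{w'}$ and $a<\varphi_{w'}(r'+h)-\varphi_{w'}(r')$, then every element of $\Gamma$ close enough to $-ae-hv$ is positive.

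By \eqref{eq:positive}, no number $a$ satisfies both inequalities. So the increment $\varphi_w(r+h)-\varphi_w(r)$ depends only on $h$. Being continuous, the functions $\varphi_w$ are therefore affine, with a common slope $\kappa$. Define $\xi(w)$ by $\varphi_w(r)=\xi(w)+\kappa r$, and put $\psi:=X-\kappa Y$. The two implications in the statement hold. Since $\cL_{\delta\cdot w}=\cL_w+\delta$ and $\cR_{\delta\cdot w}=\cR_w+\delta$, we also get \eqref{eq:xi} on $O$.

\emph{Step 3: $\xi$ is locally constant.} Given $w\in O$, choose $(s,t)\supset I(w)$ with $t-s<\lambda$. Let $w'$ lie in the component of $U_t^-\cap U_s^+$ that contains $w$. An $(s,t)$-path through $w$ becomes one through $w'$ if we insert a path from $w$ to $w'$ in this component, followed by its reverse. This does not change the side of any point outside $U_t^-\cup U_s^+$. Thus $\cL_w$ and $\cL_{w'}$ agree on the set of $\gamma$ with $[s,t]\subset\inter I(\gamma\cdot z_0)$. That set is dense in a nonempty open horizontal strip, so $\xi(w')=\xi(w)$.
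\end{proof}

\begin{lemma}
\label{lem:supply}
Let $0<t-s<\lambda$.
\begin{enumerate}[(a)]
\item If $I(w)\cup I(w')\subset[s,t]$ and $\xi(w)<\xi(w')$, there is $z\in Z$ with $[s,t]\subset\inter I(z)$ and $w\prec z\prec w'$.
\item For every nonempty open interval $J$, there is $w$ with $I(w)\subset(s,t)$ and $\xi(w)\in J$ through which there is an injective $(s,t)$-path.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms $Y$ and $\psi$ are independent, so the pairs $(Y(\gamma),\psi(\gamma))$ are dense in $\R^2$. For (a), take $z=\gamma\cdot z_0$ with $[s,t]\subset Y(\gamma)+\inter I(z_0)$ and $\xi(w)<\psi(\gamma)<\xi(w')$.

For (b), choose $s<s'<t'<t$ and an $(s',t')$-path whose two halves are injective. Go up along its lower half, and switch to the upper half at the first point $w$ where they meet. This gives an injective $(s',t')$-path through $w$. Now apply an element $\gamma$ with $\abs{Y(\gamma)}$ small and $\xi(w)+\psi(\gamma)\in J$.
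\end{proof}

We now extend $\xi$ to $F$. Let $y\in F$. Every $w\ll y$ lies in $O$. If $w,w'\ll y$ and $w'\prec y\prec w$, then $\xi(w')\leq\xi(w)$, by Lemmas~\ref{lem:supply}(a) and \ref{lem:order}(a). Points of both kinds exist by \eqref{eq:coarse}: it suffices to move any $w\ll y$ by an element $\gamma$ with $\abs{Y(\gamma)}$ small and $\pm X(\gamma)$ large. So
\[
\xi(y):=\sup\{\xi(w):w\ll y,\ w\prec y\}
\]
is finite. By invariance, \eqref{eq:xi} now holds on all of $\R^2$. Moreover, for \emph{every} $y\in\R^2$ and every $w\ll y$,
\begin{equation}
\label{eq:compare}
\xi(w)<\xi(y)\implies w\prec y,\qquad\xi(w)>\xi(y)\implies y\prec w.
\end{equation}
For $y\in F$ this follows from what we have just said. For $y\in O$ it follows from Lemmas~\ref{lem:supply}(a) and \ref{lem:order}(b).

\subsection{Continuity of $\xi$}
\label{sec:continuity}

We already know that $\xi$ is locally constant on the open set $O$. Let $y_0\in F$ and put $r_j:=H_*(y_0)+j\lambda/7$, so that $I(y_0)=[r_0,r_7]$. The set $U_{r_8}^-\cap U_{r_{-1}}^+$ is a neighborhood of $y_0$, and its points have height intervals contained in $[r_{-1},r_8]$.

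Suppose first that $y_0\in\inter F$. Let $V\subset F$ be a disc around $y_0$ in this neighborhood. Then $I(y)\supset[r_1,r_6]$ for all $y\in V$, so $V$ misses every $(r_3,r_4)$-path. Hence each $w$ with $I(w)\subset(r_3,r_4)$ is in the same relation to all points of $V$. The values $\xi(w)$ of these points $w$ are dense in $\R$ by Lemma~\ref{lem:supply}(b). So $\xi$ is constant on $V$, by \eqref{eq:compare}.

Suppose now that $y_0\in Z$, and let $\eta>0$. For $i=1,2,3$, Lemma~\ref{lem:supply}(b) gives a point $w_i$ with
\[
I(w_i)\subset(r_{i+1},r_{i+2}),\qquad\xi(y_0)<\xi(w_i)<\xi(y_0)+\eta,
\]
and an injective $(r_{i+1},r_{i+2})$-path $\ell_i$ through $w_i$. By \eqref{eq:compare}, $y_0$ is on the left of each $\ell_i$. Let $V\subset U_{r_8}^-\cap U_{r_{-1}}^+$ be an open disc around $y_0$ lying on the left of all three lines. We claim that $\xi(y)<\xi(y_0)+\eta$ for every $y\in V$. There are three cases.

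\emph{Case 1: $y\notin U_{r_4}^-\cup U_{r_3}^+$.} Then $w_2\ll y$ and the pair $(r_3,r_4)$ is admissible. As $y$ is on the left of $\ell_2$, we have $y\prec w_2$. So $\xi(y)\leq\xi(w_2)$ by \eqref{eq:compare}.

\emph{Case 2: $y\in U_{r_3}^+$.} Then $I(y)\cup I(w_1)\subset[r_2,r_8]$, an interval shorter than $\lambda$. Suppose that $\xi(y)>\xi(w_1)$. Lemma~\ref{lem:supply}(a) gives $z$ with $[r_2,r_8]\subset\inter I(z)$ and $w_1\prec z\prec y$. In particular, $z$ is on the right of $\ell_1$.

By Lemma~\ref{lem:pinch}, $V$ meets $U_{r_2}^-$. So there is an $(r_2,r_8)$-path $L$ through $y$ with
\[
L^-\subset V\cup U_{r_2}^-,\qquad L^+\subset U_{r_3}^+.
\]
We know that $\ell_1^-\subset U_{r_3}^-$, $\ell_1^+\subset U_{r_2}^+$ and $V\cap\ell_1=\emptyset$. Hence $L^-$ misses $\ell_1^+$ and $L^+$ misses $\ell_1^-$. Since $y$ is on the left of $\ell_1$, Lemma~\ref{lem:surgery} gives $y\prec z$, a contradiction. So $\xi(y)\leq\xi(w_1)$.

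\emph{Case 3: $y\in U_{r_4}^-$.} Argue as in Case 2 with $w_3$, $\ell_3$ and the interval $[r_{-1},r_5]$, using a path with $L^-\subset U_{r_4}^-$ and $L^+\subset V\cup U_{r_5}^+$. This gives $\xi(y)\leq\xi(w_3)$.

So $\xi$ is upper semicontinuous at $y_0$. Exchanging left and right shows that it is lower semicontinuous there. Proposition~\ref{pro:xi} is proved. \qed

\subsection{End of the proof}

By \eqref{eq:xi}, $\xi$ solves \eqref{eq:H} for the nonzero vector $e-\kappa v$. Since $v\notin\sC(f)$, we get $\sC(f)=\R(e-\kappa v)$. By Proposition~\ref{pro:drift}, the drift vectors span the line $D=\ker\psi$. This proves (ii). The set $Z$ is the boundary of a closed set, so it is nowhere dense, and (iii) follows.

We turn to (iv). If $\xi$ is constant on a bounded open set $V$, then $\Ret(V)\subset\ker\psi$ by \eqref{eq:xi}. So $\pi(V)\subset\W(f)$ by Lemma~\ref{lem:returns}. Hence $\W(f)$ contains the dense set $\pi(\R^2\setminus Z)$.

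Let $W_0$ be a component of $O$, and let $W$ be the component of $\W(f)$ containing $\pi(W_0)$. The projection $\pi$ preserves distances up to $1/2$, and the sets $\tilde f^n(W_0)$ are connected. So it suffices to bound their diameters from below. This is clear if $W_0$ is unbounded, so suppose that it is bounded.

We have $\partial W_0\subset F$, and we claim that $H^*$ is not constant on $\partial W_0$. Otherwise all points of $\partial W_0$ have the same height interval $[s,s+\lambda]$. For $s<r<s+\lambda$, the connected unbounded sets $U_r^\pm$ then miss $\partial W_0$, and hence they miss $W_0$. So $I(w)\supset[s,s+\lambda]$ for $w\in W_0$, which contradicts $W_0\subset O$.

Take $a,b\in\partial W_0$ with $H^*(a)\neq H^*(b)$. The difference $H^*(\tilde f^n(a))-H^*(\tilde f^n(b))$ does not depend on $n$. The restriction of $H^*$ to $F$ equals $H_*+\lambda$, so it is both upper and lower semicontinuous. It is uniformly continuous, because $F$ is closed and $H^*-Y$ is $\Z^2$-periodic. Therefore $\inf_n\|\tilde f^n(a)-\tilde f^n(b)\|>0$, which proves (iv).

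It remains to show that $\sC(f)=\sB(f)$ when $f$ reverses orientation. The map $f^2$ preserves orientation and is not eventually annular. It is not a bounded pseudo-rotation. Indeed, the rotation vector of $\tilde f^2$ would be totally irrational, and it would be fixed by $A_f$ because $\tilde f$ commutes with $\tilde f^2$. This would force $A_f=\id$. By the case already proved, $\sC(f^2)=\sB(f^2)$.

So, given $v\in\sB(f)\subset\sB(f^2)$, there is a continuous $H$ with $H\circ\tilde f^2=H+2\rho_v$ and $H(z+p)=H(z)+\scprod{p}{v}$. Since $A_f^Tv=v$, the function $\frac12(H+H\circ\tilde f)$ solves \eqref{eq:H} for $f$. This completes the proof of Theorem A. \qed

\end{document}
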